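\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\detG}{\mathrm{det}_\Gamma}
\newcommand{\capp}{\mathrm{cap}_{\mathrm{pos}}}
\newcommand{\capn}{\mathrm{cap}_{\mathrm{nondeg}}}

\title{Exact criteria for multistationarity in chemical reaction networks, and counterexamples to the Nondegeneracy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

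\begin{document}
\maketitle

\begin{abstract}
Banaji and Pantea, following Craciun and Feinberg, gave a determinant condition sufficient for multiple positive equilibria in a fully open reaction network with power-law kinetics. We prove that it is also necessary. More generally, we show for a class containing all fully open networks and all weakly reversible mass action networks that multistationarity occurs exactly when the reduced determinant of the negated Jacobian is negative at some positive equilibrium. No dissipativity or finiteness assumption is made. For mass action networks of either kind, multistationarity implies nondegenerate multistationarity. We then show that the natural statements for arbitrary networks are false. A two-species network can have arbitrarily many equilibria without ever having a degenerate one. Further, for any $2\le a\le b$ there is a bimolecular network whose maximal number of positive equilibria is $b$, while its maximal number of nondegenerate positive equilibria is $a$. This disproves the Nondegeneracy Conjecture of Joshi and Shiu.
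\end{abstract}

\section{Introduction}

A chemical reaction network ({\bf CRN}) is {\bf multistationary} if some choice of rate constants gives it two positive equilibria on one stoichiometry class. Injectivity of the associated vector fields forbids this, and for power-law kinetics injectivity is characterised by nonvanishing of a Jacobian determinant \cite{CF05,BP,signs}. Many noninjective networks are not multistationary, however. It is natural to examine the determinant only at equilibria, and to ask:
\begin{enumerate}
\item[Q1.] Do the signs taken by the Jacobian determinant at positive equilibria decide whether a CRN is multistationary?
\end{enumerate}
For fully open networks, Theorem~5(d) of Banaji and Pantea \cite{BP}, which extends Theorem~4.1 of Craciun and Feinberg \cite{CF05}, gives one direction: a condition termed strong incompatibility implies multistationarity. No converse is given there, and the lack of a corresponding result for networks which are not fully open is singled out as a gap. Later, Conradi et al.\ \cite{CFMW} treated dissipative networks without boundary equilibria by degree theory (see also \cite{CHW}). Their hypotheses can fail for fully open networks. Even where they hold, the result says nothing if the determinant vanishes without changing sign.

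Theorems which transfer multistationarity from one network to another usually require nondegenerate equilibria \cite{CF06,atoms}. This leads to a second question:
\begin{enumerate}
\item[Q2.] If a CRN admits $k$ positive equilibria on a stoichiometry class, does it admit $k$ nondegenerate ones?
\end{enumerate}
The {\em Nondegeneracy Conjecture} of Joshi and Shiu \cite[Conjecture~2.3]{JS} asserts that it does, for mass action networks which never have infinitely many positive equilibria on a class. The conjecture has been proved for certain small networks \cite{JS,SdW}, for networks of rank one \cite{LTZ}, and for $k=2$ by Feliu, Henriksson and Pascual-Escudero \cite{FHP}. Its finiteness hypothesis can fail even for weakly reversible networks \cite{BCY}.

We answer (Q1) positively for a class of networks which we call weakly confined (Theorem~\ref{thmmain}). It contains all fully open networks with power-law kinetics, and all mass action networks which are weakly reversible, endotactic, or conservative without critical siphons. In particular the implication of \cite[Theorem~5(d)]{BP} is an equivalence (Theorem~\ref{thmopen}). For mass action networks of each of the four kinds just listed we also answer (Q2) positively for $k=2$, with no finiteness hypothesis. For arbitrary CRNs both answers are negative. Theorem~\ref{thmnofold} gives multistationary networks all of whose positive equilibria are linearly stable. Theorem~\ref{thmconj} disproves the Nondegeneracy Conjecture, and determines exactly how the two maximal counts can be related when they are finite.

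Section~\ref{secback} fixes terminology. Section~\ref{secmaps} contains results about fibres of maps, stated without reference to chemistry. These are applied to CRNs in Section~\ref{secCRN}, where the four theorems are proved. Examples and concluding remarks follow in Sections~\ref{secex} and~\ref{secconc}, and a reduction to bimolecular reactions is given in Appendix~\ref{appbi}.

\section{Background material}
\label{secback}

\subsection{Notation and basic definitions}

\begin{notation}
We write $x\gg0$ if all entries of $x$ are positive, $\R^n_{\gg0}$ for the set of such vectors, and $\one$ for a vector of ones. The entrywise product is denoted $\circ$, logarithms act entrywise, $D_v$ is the diagonal matrix with diagonal $v$, and $x^y=\prod_i x_i^{y_i}$.
\end{notation}

\begin{defn}[Power-law, physical, and mass action kinetics]
Consider a CRN $\cR$ with $n$ species and $m$ reactions, a reversible reaction being counted as two. Let $0\neq\Gamma\in\Z^{n\times m}$ be its stoichiometric matrix, with columns $\gamma_j$, image $S$ and rank $r$. Given $M\in\R^{n\times m}$ with columns $y_j$, {\em $M$-power-law kinetics} gives the systems
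\begin{equation}
\label{eqsys}
\dot x=\sum_{j=1}^m\kappa_jx^{y_j}\gamma_j,\qquad x\gg0,
\end{equation}
with rate constants $\kappa\gg0$. The kinetics is {\em physical} if $M$ is nonnegative and $\Gamma_{ij}<0$ implies $M_{ij}>0$; this includes the physical power-law kinetics of \cite{BP}. It is {\em mass action} if $y_j$ is the source complex of reaction $j$, so that $y_j$ and $y_j+\gamma_j$ are nonnegative integer vectors. A mass action network is {\em bimolecular} if each of these vectors has entries summing to at most $2$.
\end{defn}

\begin{defn}[Reduced determinant, nondegeneracy, capacities]
A {\em class} is a set $(p+S)\cap\R^n_{\gg0}$ with $p\gg0$. {\em Equilibrium} always means positive equilibrium. If $J\in\R^{n\times n}$ has image in $S$, its {\em reduced determinant} $\detG J$ is the determinant of $J|_S\colon S\to S$. An equilibrium is {\em nondegenerate} if the Jacobian matrix there has nonzero reduced determinant. We write $\capp(\cR)$ (resp., $\capn(\cR)$) for the supremum, over rate constants and classes, of the number of equilibria (resp., nondegenerate equilibria) on the class. Thus $\cR$ is multistationary if $\capp(\cR)\ge2$.
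\end{defn}

\begin{defn}[Flux cone, critical function]
Let $\cC=\ker\Gamma\cap\R^m_{\gg0}$. The {\em critical function} of $\cR$ is
\[
P(v,x)=\detG(-\Gamma D_vM^tD_{1/x}),\qquad (v,x)\in\cC\times\R^n_{\gg0}.
\]
\end{defn}

Setting $v_j=\kappa_jx^{y_j}$ identifies the domain of $P$ with the set of pairs $(\kappa,x)$ such that $x$ is an equilibrium of \eqref{eqsys}; these coordinates go back to Clarke \cite{Clarke}. The Jacobian matrix at this equilibrium is $\Gamma D_vM^tD_{1/x}$.

\subsection{Facts from topology}

Besides Sard's theorem and the basic properties of Brouwer degree and degree mod $2$, we use the following. Here $H^*_c$ denotes sheaf cohomology with compact supports and coefficients in $\Z/2$ \cite{Bredon}.
\begin{enumerate}
\item[(T1)] A real algebraic set $Z$ of dimension $e$ has an algebraic subset $\mathrm{Sing}\,Z$ of smaller dimension, outside which $Z$ is an $e$-dimensional analytic manifold. Its tangent space there is the kernel of the Jacobian matrix of a set of generators of the ideal of $Z$ \cite[Section~3.3]{BCR}.
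\item[(T2)] If $E$ is an open subset of such a set $Z$, and $E\not\subseteq\mathrm{Sing}\,Z$, then $H^e_c(E)\neq0$. This is the dual form of the existence of the mod $2$ fundamental class \cite{BH}.
\item[(T3)] A locally compact set $B\subseteq\R^N$ of zero $e$-dimensional Hausdorff measure has topological dimension less than $e$ \cite[Chapter~VII]{HW}, and so $H^e_c(B)=0$.
\end{enumerate}

\section{Results on fibres of maps}
\label{secmaps}

\subsection{Proper maps with rational derivative}

A proper smooth map can be injective over its regular values and still collapse an arc to a point. We show that this is impossible if its derivative is rational. The use of fundamental classes is modelled on Borel's proof that injective real algebraic endomorphisms are surjective \cite{Borel}.

\begin{lemma}
\label{lemproper}
Let $X,Y\subseteq\R^N$ be open and homeomorphic to $\R^N$, and let $\Phi\colon X\to Y$ be smooth and proper. Suppose that $q\,D\Phi$ has polynomial entries for some polynomial $q$ with no zeros in $X$, and that $\det D\Phi\not\equiv0$. If each regular value of $\Phi$ has at most one preimage, then $\Phi$ is bijective.
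\end{lemma}
\begin{proof}
{\em The fibres are nonempty and connected.} Regular points are dense in $X$. So, by Sard's theorem, each nonempty open subset of $X$ contains the unique preimage of some regular value. In particular $\Phi$ has degree $1$ mod $2$, and is surjective. Let $V\subseteq Y$ be an open ball, and let $U$ be a component of $\Phi^{-1}(V)$. The proper map $\Phi\colon U\to V$ has degree $1$ mod $2$ for the same reason, so every regular value in $V$ has a preimage in $U$. Hence $\Phi^{-1}(V)$ is connected. Taking closures and shrinking $V$ to a point expresses each fibre as a decreasing intersection of compact connected sets, so it is connected.

{\em Nontrivial fibres lie in an algebraic set whose dimension drops under $\Phi$.} Let $E_0$ be the union of the fibres with more than one point, and suppose $E_0\neq\emptyset$. Let $Z\subseteq\R^N$ be its Zariski closure, of dimension $e\ge1$, and let $g$ be a vector of generators of the ideal of $Z$. The set
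\[
Z'=\mathrm{Sing}\,Z\ \cup\ \left\{z\in Z\colon \mathrm{rank}\begin{pmatrix}Dg(z)\\ (q\,D\Phi)(z)\end{pmatrix}<N\right\}
\]
is algebraic. Near a point of $X\cap(Z\setminus Z')$ the map $\Phi|_Z$ is an immersion, hence injective. But the fibre through a point of $E_0$ lies in $Z$ and has no isolated points. So $E_0\subseteq Z'$, and therefore $Z'=Z$. Put $E=Z\cap X$ and $B=\Phi(E)$; these are closed in $X$ and $Y$ respectively. We have shown that $\Phi$ has rank less than $e$ on the manifold $E\setminus\mathrm{Sing}\,Z$. By the area formula, and since $\dim\mathrm{Sing}\,Z<e$, the set $B$ has zero $e$-dimensional Hausdorff measure. Also $E_0\not\subseteq\mathrm{Sing}\,Z$. By (T2) and (T3),
\begin{equation}
\label{eqcoh}
H^e_c(E)\ne0,\qquad H^e_c(B)=0.
\end{equation}

{\em Conclusion.} As $E\supseteq E_0$, we have $\Phi^{-1}(B)=E$, and $\Phi\colon X\setminus E\to Y\setminus B$ is a proper bijection, hence a homeomorphism. The map $\Phi^*\colon H^k_c(Y)\to H^k_c(X)$ is an isomorphism for every $k$: both groups vanish unless $k=N$, and $\Phi$ has degree $1$ mod $2$. Apply the five lemma to the exact sequence
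\[
\cdots\to H^k_c(X\setminus E)\to H^k_c(X)\to H^k_c(E)\to H^{k+1}_c(X\setminus E)\to\cdots
\]
and its analogue for $(Y,B)$. This gives $H^e_c(B)\cong H^e_c(E)$, contradicting \eqref{eqcoh}.
\end{proof}

\subsection{Maps built from logarithms of affine functions}

Let $K=[-4,4]^N$, and let $\cL$ be the $\Q$-span of the functions $\ln\ell$, where $\ell$ is affine, has rational coefficients, and is positive on $K$. We will see in Lemma~\ref{lemrealise} that fibres of maps with components in $\cL$ are equilibrium sets of mass action networks. Rationality is needed because stoichiometries are integers. It takes some care below, since we must match certain values exactly.

\begin{lemma}[Approximation with exact interpolation]
\label{lemapprox}
Let $p_1=0,p_2,\ldots,p_b$ be affinely independent rational points in the interior of $K$, and let $G$ be a polynomial over $\Q$ vanishing at each $p_i$. For any $\epsilon>0$ there is $F\in\cL$ with $\|F-G\|_{C^5(K)}<\epsilon$, such that $F-G$ and its derivatives of order at most $4$ vanish at each $p_i$.
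\end{lemma}
\begin{proof}
Let $\lambda$ be a rational linear form and $h\ge1$. Taking $h$th difference quotients of $\tau\mapsto\ln(1+\tau\lambda)$ at $\tau=0$ gives
\[
k^h\sum_{j=0}^h(-1)^{h-j}\binom hj\ln\Big(1+\frac{j\lambda}{k}\Big)\ \longrightarrow\ (-1)^{h-1}(h-1)!\,\lambda^h
\]
in $C^5(K)$ as $k\to\infty$. Since $G(0)=0$, polarisation expresses $G$ as a rational combination of such powers $\lambda^h$. Letting $k$ run through the multiples of a common denominator, we obtain {\em integer} combinations $\tilde G_k$ of the functions $\ln\ell$ which converge to $G$. The numbers $\exp\tilde G_k(p_i)$ are then rational, and tend to $1$. Choose rational affine functions $\lambda_i$ with $\lambda_i(p_i)=1$ and $\lambda_i(p_j)=0$ for $j\neq i$, and put
\[
G_k=\tilde G_k-\ln\Big(1+\sum_i\big(\exp\tilde G_k(p_i)-1\big)\lambda_i\Big).
\]
For large $k$, $G_k$ lies in the subspace $\cL_0\subseteq\cL$ of functions vanishing at every $p_i$, and $G_k\to G$ in $C^5(K)$.

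Let $\mathrm{jet}(F)\in\R^\nu$ list the partial derivatives of $F$ of orders $1$ to $4$ at the points $p_i$. Then $\mathrm{jet}(\cL_0)$ is a $\Q$-subspace of $\Q^\nu$. It is dense in $\R^\nu$, by the previous paragraph applied to Hermite interpolating polynomials, and so it equals $\Q^\nu$. Fix $H_1,\ldots,H_\nu\in\cL_0$ whose jets are the standard basis vectors. The vectors $\mathrm{jet}(G_k-G)$ are rational and tend to $0$, so $F=G_k-\sum_l\mathrm{jet}(G_k-G)_l\,H_l$ is as required when $k$ is large.
\end{proof}

\begin{lemma}[A map with one exceptional fibre]
\label{lemexceptional}
Let $2\le a\le b$, $N=b$ and $O=(-2,2)^b$. There is a map $F\colon O\to\R^b$ with components in $\cL$ such that
\begin{enumerate}
\item[(i)] $F^{-1}(0)$ consists of exactly $b$ points, all of them critical;
\item[(ii)] every other fibre has at most $a$ points;
\item[(iii)] some fibre consists of $a$ regular points.
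\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\psi\in\Q[s]$ such that $\psi(s)/s^2$ is a polynomial positive on $[-4,4]$; $\psi$ has exactly $a-1$ critical points in $[-4,4]$, all nondegenerate; and $\psi-1$ has $a$ simple zeros in $(-2,2)$. To obtain $\psi$, take a smooth zigzag $\psi_0$ with the last two properties, equal to $s^2$ near $0$ and positive elsewhere, and approximate $\psi_0/s^2$ in $C^2$ by a polynomial over $\Q$. For $a=2$ we may take $\psi=s^2$.

Write points of $\R^b$ as $(t,s)\in\R^{b-1}\times\R$. Let $t_1=0$, let $t_2,\ldots,t_b$ be the standard basis of $\R^{b-1}$, and put $p_i=(t_i,0)$. Our model is the polynomial map
\[
G(t,s)=(\rho,\ \rho\,t),\qquad\text{where}\quad \rho(t,s)=\psi(s)+\prod_{i=1}^b|t-t_i|^2.
\]
It sends each $p_i$ to $0$, while any nonzero value of $G$ determines $t$, and then $\psi(s)$. Apply Lemma~\ref{lemapprox} to each component to obtain $F=(F_0,F_1)=(\rho+E_0,\ \rho\,t+E_1)$. We check that these features of $G$ survive for small $\epsilon$.

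Let $\delta$ be the distance to $\{p_1,\ldots,p_b\}$, and let $c,C$ denote positive constants independent of $\epsilon$. On $K$, for $k=0,1,2$, we have
\[
\rho\ge c\,\delta^2,\qquad |D^k\rho|\le C\delta^{2-k},\qquad |D^kE_0|+|D^kE_1|\le C\epsilon\,\delta^{5-k},
\]
the last by Taylor's theorem. For small $\epsilon$ it follows that $F_0\ge c\,\delta^2/2$. Since $F(p_i)=0$ and $DF(p_i)=0$, this proves (i). It also follows that $|D^k(1/F_0)|\le C\delta^{-2-k}$, so that
\[
T=\frac{F_1}{F_0}=t+\frac{E_1-tE_0}{F_0}\qquad\text{satisfies}\qquad |D^k(T-t)|\le C\epsilon\,\delta^{3-k}\quad(k=0,1,2).
\]
Thus $T$ extends to a $C^2$ map on $K$, and $\Theta(t,s)=(T(t,s),s)$ tends to the identity in $C^2(K)$ as $\epsilon\to0$. For small $\epsilon$, $\Theta$ is therefore a $C^2$ diffeomorphism onto its image, with $\Theta(O)\subseteq[-3,3]^b\subseteq\Theta(K)$. Moreover $R=F_0\circ\Theta^{-1}$ tends to $\rho$ in $C^2([-3,3]^b)$.

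Consequently $\partial_sR(\tau,\cdot)$ is $C^1$-close to $\psi'$, uniformly in $\tau\in[-3,3]^{b-1}$, and has at most $a-1$ zeros in $[-3,3]$. By Rolle's theorem $R(\tau,\cdot)$ takes no value more than $a$ times. Now let $(c_0,c_1)\ne0$ be a value of $F$ on $O$. Then $c_0>0$, and $\Theta$ maps the fibre injectively into $\{(\tau,s)\colon\tau=c_1/c_0,\ R(\tau,s)=c_0\}$. This proves (ii).

Finally, $G=(1,0)$ at the $a$ points $(0,s)$ with $\psi(s)=1$, and there $\det DG=\pm\psi'(s)\neq0$. These regular solutions persist for small $\epsilon$, proving (iii).
\end{proof}

\section{Multistationarity results for CRNs}
\label{secCRN}

\subsection{Arbitrary CRNs: the parameter map}

We will need to perturb the monomials in \eqref{eqsys}. So let $\Omega\subseteq\R^n_{\gg0}$ be open, let $\phi\colon\Omega\to\R^m_{\gg0}$ be smooth, and consider $f_\kappa(x)=\Gamma(\kappa\circ\phi(x))$. Let $\Lambda=D\ln\phi$, and let the rows of $W$ be an orthonormal basis of $S^\perp$. On $\cC\times\Omega$ define
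\[
\Phi(v,x)=(\ln v-\ln\phi(x),\ Wx),\qquad P_\phi(v,x)=\detG(-\Gamma D_v\Lambda(x)).
\]
The fibre of $\Phi$ over $(\ln\kappa,Wp)$ is in bijection with the zeros of $f_\kappa$ in $\Omega\cap(p+S)$, and at such a zero $P_\phi=\detG(-Df_\kappa)$. If $\Omega=\R^n_{\gg0}$ and $\phi_j=x^{y_j}$, then $P_\phi=P$. We fix linear coordinates on $\ker\Gamma$, so that $\Phi$ is a map between open subsets of $\R^{m+n-r}$.

\begin{lemma}
\label{lemsign}
(a) $\det D\Phi$ is a nonzero constant times $P_\phi/\prod_jv_j$. (b) Any CRN whose critical function takes both signs is multistationary.
\end{lemma}
\begin{proof}
(a) Let the rows of $B$ be an orthonormal basis of $S$, and consider the map $H(v,x)=(\ln v-\ln\phi(x),B\Gamma v,Wx)$ on $\R^m_{\gg0}\times\Omega$. Split $\R^m$ into $\ker\Gamma$ and a complement. At points of $\cC\times\Omega$ this makes $DH$ block triangular, with diagonal blocks $D\Phi$ and a constant invertible matrix. On the other hand, taking the Schur complement of the block $D_{1/v}$ gives
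\[
\Big(\prod_jv_j\Big)\det DH=\det\begin{pmatrix}B\Gamma D_v\Lambda\\ W\end{pmatrix}=\pm\det(B\Gamma D_v\Lambda B^t)=\pm P_\phi,
\]
with constant signs. For the middle equality, multiply on the right by the orthogonal matrix $[B^t|W^t]$.

(b) An injective continuous map from a connected open subset of $\R^N$ to $\R^N$ has the same local degree everywhere. So, by (a), $\Phi$ is not injective.
\end{proof}

\subsection{Confined and weakly confined CRNs}

\begin{defn}[Escape direction, inward direction]
A unit vector $u$ is an {\em escape direction} if $u=\lim_k\ln x^k/|\ln x^k|$ for some $x^k\gg0$ with $|\ln x^k|\to\infty$ and $x^k-p^k\in S$, where $p^k$ converges in $\R^n_{\gg0}$. A vector $u\notin S^\perp$ is {\em inward} if, among the reactions with $u\cdot\gamma_j\neq0$, all those which maximise $u\cdot y_j$ satisfy $u\cdot\gamma_j<0$.
\end{defn}

No escape direction lies in $S^\perp$. Indeed $x^k_i\to\infty$ if $u_i>0$, and $x^k_i\to0$ if $u_i<0$, so $u\cdot(x^k-p^k)>0$ for large $k$.

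\begin{defn}[Confined, weakly confined]
Reactions $j,j'$ form a {\em reversible pair}, with vector $\gamma_j$, if $\gamma_{j'}=-\gamma_j\neq0$ and $y_{j'}=y_j+\gamma_j$. A CRN with power-law kinetics is {\em confined} if every escape direction is inward. It is {\em weakly confined} if this holds for the escape directions which are orthogonal to the vectors of all reversible pairs.
\end{defn}

\begin{remark}[Networks which are confined or weakly confined]
\label{remclasses}
${}$
\begin{enumerate}
\item If the vectors of the reversible pairs span $S$, the network is weakly confined, since there is no direction to check. The remaining reactions and their exponents are arbitrary. Fully open networks are of this kind.
\item A mass action network is {\em endotactic} if every $u\notin S^\perp$ is inward. These networks are confined, and they include all weakly reversible networks \cite{CNP}.
\item Suppose a mass action network is conservative ($S^\perp$ contains a positive vector) and has no critical siphons (each siphon contains the support of a nonzero nonnegative vector in $S^\perp$; see \cite[Appendix~D]{BP}). Then it is confined. Indeed an escape direction $u$ is nonpositive, and the concentrations indexed by its support tend to $0$, so this support is not a siphon. This means that some reaction has $u\cdot y_j=0$ and $u\cdot\gamma_j<0$. Every reaction has $u\cdot y_j\le0$, and equality implies $u\cdot\gamma_j\le0$.
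\end{enumerate}
\end{remark}

\begin{thm}
\label{thmmain}
Let $\cR$ be a weakly confined CRN with power-law kinetics. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cR$ is multistationary.
\item[(ii)] $P(v,x)<0$ for some $v\in\cC$ and $x\gg0$.
\end{enumerate}
If $\cR$ is confined, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\capn(\cR)\ge3$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose reversible pairs $(j,j')$, $j\in\mathcal{J}$, with linearly independent vectors, such that every escape direction orthogonal to these vectors is inward. If $\cR$ is confined, take $\mathcal{J}=\emptyset$.

{\em Step 1: barriers which create no new Jacobian matrices.} Let $0<\epsilon<1$, write $s_j=x^{\gamma_j}$, and let $\Omega=\{x\gg0\colon\epsilon<s_j<1/\epsilon\text{ for all }j\in\mathcal{J}\}$. This set contains $\one$ and is convex in logarithmic coordinates. Put
\[
\phi_j=\frac{x^{y_j}}{1-\epsilon/s_j},\qquad\phi_{j'}=\frac{x^{y_{j'}}}{1-\epsilon s_j}\qquad(j\in\mathcal{J}),
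\]
and $\phi_l=x^{y_l}$ for all other reactions. The contribution of the pair $(j,j')$ to $\Gamma D_v\Lambda D_x$ differs from its contribution to $\Gamma D_vM^t$ by $-\tau_j\gamma_j\gamma_j^t$, where
\[
\tau_j=\frac{\epsilon}{s_j-\epsilon}\,v_j+\frac{\epsilon s_j}{1-\epsilon s_j}\,v_{j'}>0.
\]
Adding $\tau_j$ to both $v_j$ and $v_{j'}$ changes $\Gamma D_vM^t$ by exactly the same matrix, and keeps $v$ in $\cC$. Hence {\em every value of $P_\phi$ is a value of $P$.}

{\em Step 2: behaviour near the ends of $\Omega$.} Fix $p\in\Omega$. Let $\Pi$ be the orthogonal projection onto $S$, and put $g(x)=-\Pi(\ln x-\ln p)$. Suppose that $\kappa^k$ and $p^k$ converge to positive vectors, and that the points $x^k\in\Omega\cap(p^k+S)$ have no limit point in $\Omega$. We claim that for some vector $u$, along a subsequence,
\begin{equation}
\label{eqinward}
u\cdot f_{\kappa^k}(x^k)<0\qquad\text{and}\qquad u\cdot g(x^k)<0.
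\end{equation}

If $\ln x^k$ is unbounded, pass to a subsequence which defines an escape direction $u$. For $j\in\mathcal{J}$ the numbers $\gamma_j\cdot\ln x^k$ are bounded, so $u\cdot\gamma_j=0$. Thus $u$ is inward, and the modified rates do not appear in $u\cdot f_{\kappa^k}$. Choose $l$ maximising $u\cdot y_l$ subject to $u\cdot\gamma_l\neq0$; then $u\cdot\gamma_l<0$. Whenever $u\cdot\gamma_i>0$ we have $u\cdot y_i<u\cdot y_l$, and so $(x^k)^{y_i-y_l}\to0$. This gives the first inequality. The second holds because $u\cdot g(x^k)/|\ln x^k|\to-|\Pi u|^2<0$.

Otherwise we may assume that $x^k\to x^*\gg0$ with $x^*\in\partial\Omega$, and we take $u=\ln x^*-\ln p$. The rate $\phi_j(x^k)$ tends to infinity if $s_j(x^*)=\epsilon$, and then $u\cdot\gamma_j<0$. The rate $\phi_{j'}(x^k)$ tends to infinity if $s_j(x^*)=1/\epsilon$, and then $u\cdot\gamma_{j'}<0$. At least one of these cases occurs, and all other rates are bounded. So $u\cdot f_{\kappa^k}(x^k)\to-\infty$, while $u\cdot g(x^k)\to-|\Pi u|^2<0$. This proves \eqref{eqinward}.

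{\em Step 3: degree and properness.} By \eqref{eqinward}, for fixed $\kappa$ the zeros of $(1-\theta)f_\kappa+\theta g$, $0\le\theta\le1$, in $\Omega\cap(p+S)$ stay in a compact subset. A zero of $g$ there satisfies $(x-p)\cdot(\ln x-\ln p)=0$, so equals $p$. Also $-Dg(p)=\Pi D_{1/p}$ is positive definite on $S$. Hence $-f_\kappa$ has degree $1$ on $\Omega\cap(p+S)$. In particular $\cC\neq\emptyset$, and if $(\ln\kappa,Wp)$ is a regular value of $\Phi$, then
\begin{equation}
\label{eqindex}
\sum_{(v,x)\in\Phi^{-1}(\ln\kappa,Wp)}\mathrm{sign}\,P_\phi(v,x)=1.
\end{equation}
Such regular values exist by Sard's theorem. So $P_\phi$, and hence $P$, is positive somewhere.

Next, $\Phi\colon\cC\times\Omega\to Y=\R^m\times W(\R^n_{\gg0})$ is proper. For suppose $\Phi(v^k,x^k)=(\ln\kappa^k,Wx^k)$ converges to $(\ln\kappa,Wp^*)$ with $p^*\gg0$, and put $p^k=p^*+W^tW(x^k-p^*)$. Then $p^k\to p^*$, $x^k-p^k\in S$ and $f_{\kappa^k}(x^k)=0$. By \eqref{eqinward} a subsequence of $x^k$ converges in $\Omega$, and along it $v^k=\kappa^k\circ\phi(x^k)$ converges in $\cC$.

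{\em Step 4: consequences of (ii).} If (ii) holds, then $P$ takes both signs, and (i) follows from Lemma~\ref{lemsign}(b). If $\cR$ is confined, then $P_\phi=P$, and the nonempty open set $\Phi(\{P<0\})$ contains a regular value. The sum \eqref{eqindex} then has a negative term, and so at least three terms. This gives (iii), which trivially implies (i).

{\em Step 5: (i) $\Rightarrow$ (ii).} Suppose $P\ge0$. Then $P_\phi\ge0$ by Step~1, and by \eqref{eqindex} each regular value of $\Phi$ has at most one preimage. The entries of $D\Phi$ are rational in $(v,x)$, with denominators which do not vanish on $\cC\times\Omega$. This is true even for irrational $M$, because the $\gamma_j$ are integer vectors. Both $\cC\times\Omega$ and $Y$ are homeomorphic to open convex sets. By Lemma~\ref{lemproper}, $\Phi$ is injective, for every $\epsilon$.

Suppose nevertheless that $x\neq x'$ are equilibria of \eqref{eqsys} on one class. For small $\epsilon$ both lie in $\Omega$. For each $j\in\mathcal{J}$ we can then find $\tilde\kappa_j,\tilde\kappa_{j'}>0$ such that
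\[
\frac{\tilde\kappa_j}{1-\epsilon/s}-\frac{\tilde\kappa_{j'}\,s}{1-\epsilon s}=\kappa_j-\kappa_{j'}s\qquad\text{for }s=s_j(x)\text{ and }s=s_j(x').
\]
If the two values of $s$ agree, match the terms separately. If not, this is a linear system which at $\epsilon=0$ is nonsingular and has the positive solution $(\kappa_j,\kappa_{j'})$. Leaving the other rate constants unchanged gives $f_{\tilde\kappa}(x)=f_{\tilde\kappa}(x')=0$, contradicting the injectivity of $\Phi$.
\end{proof}

\begin{remark}[Related results]
For dissipative networks without boundary equilibria, the count \eqref{eqindex} underlies Theorem~1 of Conradi et al.\ \cite{CFMW}. That theorem does not decide the case of a nonnegative critical function with zeros, which has been dealt with directly in particular families \cite{DPST,FKWY}. Lemma~\ref{lemproper} settles this case, and Step~1 allows us to treat networks whose equilibria escape to infinity. The unbounded case of Step~2 follows the argument given for weakly reversible networks by Peng et al.\ \cite[Proposition~3.1]{Peng}; logarithmic limit directions are also used in \cite{GMS,Feliu26}. Step~3 shows in passing that a confined network has an equilibrium on every class, as Boros \cite{Boros} proved for weakly reversible networks. We do not use the recently announced permanence of weakly reversible systems \cite{OAI}.
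\end{remark}

\subsection{Fully open CRNs}

The {\em fully open extension} $\cR_o$ of a CRN $\cR$ with $M$-power-law kinetics is obtained by adding the mass action reactions $\emptyset\rightleftharpoons X_i$ for all species. It gives the systems
\[
\dot x=c-d\circ x+h(x),\qquad h(x)=\sum_j\kappa_jx^{y_j}\gamma_j,\qquad c,d,\kappa\gg0.
\]
Positive inflows and linear outflows are the setting of \cite{CF05}, and of the equilibria constructed in \cite[Theorem~5(d)]{BP}; we do not consider the nonlinear outflows also permitted in \cite{BP}. Define
\[
\cK=\{(v,\delta)\in\R^{m+n}_{\gg0}\colon\Gamma v\ll\delta\},\qquad A(v,\delta)=D_\delta-\Gamma D_vM^t.
\]
With $\delta=d\circ x$ and $c=\delta-\Gamma v$, the cone $\cK$ parametrises the flux cone of $\cR_o$, and the critical function is $\det A(v,\delta)/\prod_ix_i$. In the terminology of \cite{BP}, $-M$ is {\em strongly $\Gamma$-incompatible} if $\det A(v,\delta)<0$ for some $(v,\delta)\gg0$ with $\Gamma v\le\delta$. Increasing $\delta$ slightly, we may equally require $(v,\delta)\in\cK$.

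\begin{thm}
\label{thmopen}
Let $\cR$ be any CRN with $M$-power-law kinetics. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cR_o$ is multistationary.
\item[(ii)] $-M$ is strongly $\Gamma$-incompatible.
\item[(iii)] $\cR_o$ has a degenerate equilibrium for some rate constants.
\end{enumerate}
If the kinetics is physical, and in particular for mass action, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\capn(\cR_o)\ge2$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Leftrightarrow$ (ii) is Theorem~\ref{thmmain}, by Remark~\ref{remclasses}.

(ii) $\Leftrightarrow$ (iii). Since $\det A>0$ for large $\delta$ and $\cK$ is convex, (ii) implies (iii). Conversely, for fixed $v$, $\det A$ is a nonconstant polynomial in $\delta$ which is affine in each $\delta_i$. It is therefore harmonic, and takes negative values near each of its zeros.

(iv) $\Rightarrow$ (i) is trivial. It remains to prove (iii) $\Rightarrow$ (iv) for physical kinetics.

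{\em Step 1: reduction to a minimal set of species.} Choose a minimal nonempty set $I$ of species such that the principal minor of $A$ indexed by $I$ vanishes somewhere on $\cK$. Delete the rows of $\Gamma$ and $M$ outside $I$, and then the reactions whose vector has become zero. The new network has physical kinetics, and its cone is the projection of $\cK$. Two nondegenerate equilibria of its fully open extension give two for $\cR_o$. To see this, set $c_k=d_k=1/\epsilon$ for $k\notin I$, write the corresponding equations as $1-x_k+\epsilon h_k(x)=0$, and apply the implicit function theorem at $\epsilon=0$. So we may assume that every $\gamma_j\ne0$, that $\det A$ vanishes somewhere on $\cK$, and that no proper principal minor of $A$ does.

Regard $c=d\circ x-h(x)$ as a function of $(\kappa,d,x)$. Put $J=D_d-Dh(x)$, $\Psi(\kappa,d,x)=(\kappa,d,c)$, and
\[
\Sigma=\{(\kappa,d,x)\gg0\colon c\gg0,\ \det J=0\}.
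\]
On $\Sigma$ the proper principal minors of $J$ are nonzero. So $J$ is irreducible and has rank $n-1$, and $\mathrm{adj}\,J=\mu w^t$, where $\mu$ and $w$ are right and left null vectors with no zero entries. Normalise by $\mu_1=1$. Since $\partial\det J/\partial d_i=\mu_iw_i\neq0$, $\Sigma$ is a smooth hypersurface. The kernel of $D\Psi$ on $\Sigma$ is spanned by $\xi=(0,0,\mu)$, and the derivative of $\det J$ along $\xi$ is $-w\cdot D^2h(x)[\mu,\mu]$.

If this number is nonzero at some point of $\Sigma$, then $x\mapsto d\circ x-h(x)$ has a fold there. Some nearby value of $c$ then has two regular preimages, and (iv) holds. We assume instead that $\xi$ is everywhere tangent to $\Sigma$, and derive a contradiction.

{\em Step 2: a generic point.} The slice $\Sigma_1=\Sigma\cap\{x=\one\}$ is nonempty. The map $\Sigma_1\ni(\kappa,d,\one)\mapsto(\kappa,\mu)$ is an open map into $\{\mu_1=1\}$, since we can recover $d_i=(Dh(\one)\mu)_i/\mu_i$. The same holds with $w/w_1$ in place of $\mu$. Writing $\eta_j=y_j\cdot\mu$, we can therefore choose a point of $\Sigma_1$ at which:
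\begin{enumerate}
\item[(G1)] $w\cdot\gamma_j\ne0$ for all $j$;
\item[(G2)] the entries of $\mu$ are distinct, and no nonempty subfamily of them sums to zero;
\item[(G3)] for each $i$, no nonempty subfamily of the numbers $\Gamma_{ij}\kappa_j\eta_j$, indexed by the $j$ with $\Gamma_{ij}\neq0$ and $y_j\neq0$, sums to zero.
\end{enumerate}

{\em Step 3: the orbit of $\xi$ through this point.} The local flow of $\xi$ preserves $\Sigma$ and $\Psi$. So the subspace $D\Psi(T\Sigma)$ is constant along the orbit, and it has codimension $2$ because $\xi\in T\Sigma$. At each point of the orbit, the covector with components
\[
(w\cdot\gamma_j)x^{y_j},\qquad -w_ix_i,\qquad w_i
\]
(dual to $\kappa_j$, $d_i$, $c_i$ respectively) annihilates the image of $D\Psi$. It therefore stays in a fixed plane, so its components span a space of functions on the orbit of dimension at most $2$. As $\mu_1=1$, we can use $\sigma=x_1-1$ as a local parameter, and this space has basis $w_1,w_1\sigma$. Taking quotients and using (G1), each $x_i$ and each $x^{y_j}$ is a fractional linear function of $\sigma$. From now on $\mu$ and $\eta_j$ denote values at $\sigma=0$. For some real numbers $\alpha_i,\theta_j$ we have
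\begin{equation}
\label{eqmobius}
x_i=\frac{1+(\alpha_i+\mu_i)\sigma}{1+\alpha_i\sigma},\qquad x^{y_j}=\frac{1+(\theta_j+\eta_j)\sigma}{1+\theta_j\sigma}\quad(y_j\neq0).
\end{equation}
Since $\kappa$, $d$ and $c$ are constant on the orbit,
\[
\frac{d_i\mu_i}{1+\alpha_i\sigma}=\sum_{j\colon y_j\neq0}\frac{\Gamma_{ij}\kappa_j\eta_j}{1+\theta_j\sigma}.
\]
The functions $1/(1+\theta\sigma)$, $\theta\in\R$, are linearly independent. So, by (G3),
\begin{equation}
\label{eqpoles}
\theta_j=\alpha_i\qquad\text{whenever }\Gamma_{ij}\neq0\text{ and }y_j\neq0.
\end{equation}
Next take logarithms in \eqref{eqmobius}. For $y_j\ne0$ we obtain the following identity between formal linear combinations of symbols $[\theta]$, $\theta\in\R$:
\begin{equation}
\label{eqdivisor}
\sum_kM_{kj}\big([\alpha_k+\mu_k]-[\alpha_k]\big)=[\theta_j+\eta_j]-[\theta_j].
\end{equation}
Here we have used that the functions $\ln(1+\theta\sigma)$, $\theta\neq0$, are linearly independent, and that the coefficients on each side sum to zero.

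{\em Step 4: $h$ is affine.} By (G2), the digraph with arcs $\alpha_k\to\alpha_k+\mu_k$ has no directed cycle. Choose a total order $\prec$ on its vertices with $\alpha_k\prec\alpha_k+\mu_k$ for all $k$. Let $y_j\neq0$. As $M$ is nonnegative, the $\prec$-least $\alpha_k$ with $M_{kj}>0$ has a negative coefficient on the left of \eqref{eqdivisor}, and so equals $\theta_j$.

If $i\neq k$ and $J_{ik}\neq0$, then some $j$ has $\Gamma_{ij}\ne0$ and $M_{kj}>0$, and \eqref{eqpoles} gives $\alpha_i=\theta_j\preceq\alpha_k$. Since $J$ is irreducible, all the $\alpha_i$ and $\theta_j$ have a common value $\alpha$. Now \eqref{eqdivisor} gives $\sum_kM_{kj}[\alpha+\mu_k]=[\alpha+\eta_j]$. The $\mu_k$ are distinct, so each nonzero $y_j$ is a standard basis vector.

The kinetics is physical, so $\Gamma_{ij}<0$ now forces $y_j$ to be the $i$th basis vector. Hence the off-diagonal entries of $J$ are nonpositive, and at the chosen point
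\[
J\one=c+\sum_{j\colon y_j=0}\kappa_j\gamma_j\gg0.
\]
Thus $J$ is strictly diagonally dominant, contradicting $\det J=0$.
\end{proof}

\begin{cor}[Inheritance without a nondegeneracy assumption]
\label{corinherit}
(a) If a weakly confined CRN is multistationary, so is its fully open extension. (b) If $\cR'$ is obtained from $\cR$ by deleting reactions and species (columns and rows of $\Gamma$ and $M$), and $\cR'_o$ is multistationary, then so is $\cR_o$.
\end{cor}
\begin{proof}
(a) By Theorem~\ref{thmmain} we can choose $P(v,x)<0$. Then $(v,\epsilon x)\in\cK$ for $\epsilon>0$, and $\det A(v,\epsilon x)/\prod_ix_i=\epsilon^{n-r}(P(v,x)+O(\epsilon))$ is negative for small $\epsilon$. (b) Take a point of the cone of $\cR'$ at which the determinant is negative. Give the deleted reactions small fluxes $v_j$, and then give the deleted species large $\delta_i$. The resulting point of $\cK$ has $\det A<0$.
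\end{proof}

\begin{remark}[Related results]
The implication (ii) $\Rightarrow$ (i) of Theorem~\ref{thmopen} is \cite[Theorem~5(d)]{BP}, and for mass action is \cite[Theorem~4.1]{CF05}. F\'elix et al.\ \cite{FSW} observed that the construction in \cite{CF05} can produce degenerate equilibria, and nondegenerate ones have been obtained for particular families by separate arguments \cite{FSW,CJPT}. Theorem~\ref{thmopen} shows that for physical kinetics they always exist. For mass action and nondegenerate equilibria, parts (a) and (b) of Corollary~\ref{corinherit} follow from \cite{CF06} and \cite{atoms} respectively.
\end{remark}

\subsection{Failure of the determinant criterion for arbitrary CRNs}

By Lemma~\ref{lemsign}, a sign change of $P$ suffices for multistationarity in any CRN. In general, however, multistationarity does not even force $P$ to vanish.

\begin{thm}
\label{thmnofold}
For each $N\ge2$ there is a mass action network with two species and rank two which admits $N$ equilibria, and for which every equilibrium, for every choice of rate constants, is linearly stable. In particular $P>0$ everywhere.
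\end{thm}
\begin{proof}
Let $L=2N-3$, and take the reactions
\[
iX+LY\to\big(i+(-1)^i\big)X+\big(L+(-1)^i(1-i)\big)Y\quad(0\le i\le2N-1),\qquad(L+1)Y\to LY,
\]
with rate constants $\kappa_i$ and $\kappa_*$. With $q(x)=\sum_i(-1)^i\kappa_ix^i$, the system is
\[
\dot x=y^Lq(x),\qquad\dot y=y^L\big(q(x)-xq'(x)-\kappa_*y\big).
\]
Its equilibria correspond to the positive roots of $q$ at which $q'<0$, with $y=-xq'(x)/\kappa_*$. The Jacobian matrix there is triangular, with negative diagonal entries $y^Lq'(x)$ and $-\kappa_*y^L$. The choice $q=\prod_{k=1}^{2N-1}(k-x)$ gives $N$ equilibria.
\end{proof}

\subsection{The Nondegeneracy Conjecture}

In our notation the conjecture states that a mass action network with $\capp<\infty$ has $\capp=\capn$. It is easy to realise one polynomial system by a network, but to bound $\capn$ we must control {\em all} rate constants. Gale duality \cite{BS,BF} rewrites the equilibrium equations of a network in terms of products of powers of affine functions. We use this correspondence in the opposite direction.

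\begin{lemma}[Realisation of a map by a network]
\label{lemrealise}
Let $O=(-2,2)^N$, and let $F\colon O\to\R^N$ have components in $\cL$. There is a bimolecular mass action network with $S=\R^n$, and a surjection $\chi$ from its space of rate constants onto $\R^N$, such that for every $\kappa$ the equilibria are in bijection with $F^{-1}(\chi(\kappa))$. Under this bijection, nondegenerate equilibria correspond to regular points.
\end{lemma}
\begin{proof}
After multiplying $F$ by a positive integer, we may assume that its components are integer combinations of logarithms. Let $\ell=(\ell_1,\ldots,\ell_n)^t$, with $\ell_1=1$, list the constant $1$, the functions $2\pm z_i$, and the affine functions occurring in $F$, each at least twice. The span of $\ell(O)$ is a rational subspace of $\R^n$ of dimension $N+1$. Its positive vectors are parametrised by $(\lambda,z)\mapsto\lambda\ell(z)$, with $\lambda>0$ and $z\in O$. Let $B$ be an integer $(n-N-1)\times n$ matrix with this subspace as its kernel. Because of the repetitions in $\ell$, no column of $B$ is zero. Since $\ell_1=1$, there is also an integer $(N+1)\times n$ matrix $U$ with
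\[
U\ln(\lambda\ell(z))=(\ln\lambda,\ F(z)).
\]
For positive parameter vectors $k,k',k''$, consider the vector field
\begin{equation}
\label{eqreal}
x\mapsto\big(B(k\circ x),\ \ k'-k''\circ\exp(U\ln x)\big)
\end{equation}
on $\R^n_{\gg0}$. It vanishes at $x$ exactly when $k\circ x=\lambda\ell(z)$ with $(\ln\lambda,F(z))=\ln k'-\ln k''+U\ln k$. Let $\chi$ consist of the last $N$ entries of the right-hand side. This gives the bijection. At a zero, the kernel of the Jacobian matrix of \eqref{eqreal} consists of the vectors tangent to $\{B(k\circ x)=0\}$ along which $(\ln\lambda,F(z))$ is stationary, so it is isomorphic to $\ker DF(z)$.

The field \eqref{eqreal} has the form \eqref{eqsys}, with integer exponents, rate constants $(k,k',k'')$, and the stoichiometric matrix
\[
\begin{pmatrix}B&0&0\\0&I&-I\end{pmatrix}
\]
of rank $n$. Its reactions are distinct and have nonzero vectors. Multiplying the field by a high power of $x_1\cdots x_n$ makes all $y_j$ and $y_j+\gamma_j$ positive, and affects neither the equilibria nor their degeneracy. We now have a mass action network, and Lemma~\ref{lembi} makes it bimolecular.
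\end{proof}

\begin{thm}
\label{thmconj}
For any integers $2\le a\le b$ there is a bimolecular mass action network $\cR$ with
\[
\capn(\cR)=a\qquad\text{and}\qquad\capp(\cR)=b.
\]
In particular, the Nondegeneracy Conjecture is false. The only other values of $(\capn,\capp)$ for mass action networks with $\capp<\infty$ are $(0,0)$ and $(1,1)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lemrealise} to the map of Lemma~\ref{lemexceptional}. There is a single class. If $\chi(\kappa)=0$ it contains exactly $b$ equilibria, all degenerate. Otherwise it contains at most $a$ equilibria, and for some $\kappa$ it contains $a$ nondegenerate ones.

For the last claim, suppose $1\le\capp<\infty$. If $P\equiv0$, then Lemma~\ref{lemsign}(a) and the constant rank theorem give an infinite fibre of $\Phi$. So $\capn\ge1$. By \cite[Theorem~C]{FHP}, a network with $\capn\ge1$ and $2\le\capp<\infty$ has $\capn\ge2$. The pairs $(0,0)$ and $(1,1)$ occur for $\emptyset\to X$ and $\emptyset\rightleftharpoons X$.
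\end{proof}

\section{Examples}
\label{secex}

\begin{example}[One reaction with flows]
Let $\cR$ consist of one reaction, with vector $\gamma$ and physical kinetics with exponent $y$. Then
\[
\det A(v,\delta)=\Big(\prod_i\delta_i\Big)\Big(1-\sum_i\frac{v\gamma_iy_i}{\delta_i}\Big),\qquad \delta_i>\max\{0,v\gamma_i\}.
\]
{\tt Report.} By Theorem~\ref{thmopen}, $\cR_o$ is multistationary if and only if $\sum_{i\colon\gamma_i>0}y_i>1$, and it then admits two nondegenerate equilibria.

{\tt Remark.} For mass action this recovers a criterion of Joshi \cite{Joshi}. When the sum lies in $(0,1]$, as for $A+B\to2A$, the determinant is negative for some positive $(v,\delta)$ outside $\cK$. The extension is then noninjective, so \cite[Theorem~5]{BP} does not decide multistationarity.
\end{example}

\begin{example}[Weak confinement does not give nondegeneracy]
The mass action network $\emptyset\leftarrow X\rightleftharpoons2X\to3X$ gives $\dot x=x(\alpha+\beta x)$, where $\alpha$ and $\beta$ are arbitrary real numbers.

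{\tt Report.} The network is weakly confined and has an equilibrium with $P<0$ when $\alpha<0<\beta$. It is multistationary, as Theorem~\ref{thmmain} requires, but only through the continuum of equilibria at $\alpha=\beta=0$. So the conclusions about $\capn$ in Theorems~\ref{thmmain} and~\ref{thmopen} do not extend to all weakly confined networks.
\end{example}

\begin{example}[Bistability with no degenerate equilibrium]
The case $N=2$ of Theorem~\ref{thmnofold} is
\[
Y\to X+2Y,\quad X+Y\to Y,\quad 2X+Y\to3X,\quad 3X+Y\to2X+3Y,\quad 2Y\to Y.
\]
{\tt Report.} With rate constants $(6,11,6,1,1)$ the equilibria are $(1,2)$ and $(3,6)$. The critical function is $v_5^2/(xy)>0$, where $v_5$ is the flux of the last reaction. There are no reversible pairs, and the escape direction $(0,-1)$ fails to be inward because of the third reaction.
\end{example}

\section{Concluding remarks}
\label{secconc}

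For a fully open network with power-law kinetics, injectivity and multistationarity are now described by the same polynomial. The system is injective for all rate constants exactly when $\det A$ has no zero in the positive orthant \cite{BP}. It has at most one equilibrium for all rate constants exactly when $\det A$ has no zero in the smaller cone $\cK$. The first condition can be read from the signs of coefficients, while the second is a question of polynomial positivity. We have not addressed the cost of deciding it.

Theorem~\ref{thmnofold} shows that Theorem~\ref{thmmain} needs some hypothesis, but weak confinement may not be the last word. For instance, we do not know whether it suffices to have a weakly reversible subnetwork whose reaction vectors span $S$.

The networks of Theorem~\ref{thmconj} come from an approximation argument. They are large, and we have not written one out. It would be interesting to find a small counterexample, and to decide whether the Nondegeneracy Conjecture holds for all numbers of equilibria among fully open networks, or among weakly reversible ones.

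\appendix

\section{Reduction to bimolecular reactions}
\label{appbi}

Replacing a reaction by a chain of elementary steps is a familiar device. We need a version which preserves the number of equilibria for all rate constants.

\begin{lemma}
\label{lembi}
Let $\cR$ be a mass action network whose rank equals its number of species, and whose sources all have at least two molecules. There is a bimolecular network $\cR'$, also of full rank, and a surjection from the rate constants of $\cR'$ onto those of $\cR$, such that the equilibria of corresponding systems are in a bijection which preserves degeneracy and nondegeneracy.
\end{lemma}
\begin{proof}
Treat each reaction $j$ separately, using new species for each. Write its source as $X_{i_1}+\cdots+X_{i_g}$, put $Z_1=X_{i_1}$, and introduce
\[
Z_{k-1}+X_{i_k}\rightleftharpoons Z_k\quad(2\le k\le g),\qquad Z_g\to Z_g+T_1.
\]
Write $\gamma_j$ as a sum of $L$ signed standard basis vectors. For the $l$th of these introduce $T_l\to T_{l+1}+X_i$ if it is $e_i$, and $T_l+X_i\to T_{l+1}$ if it is $-e_i$, where $T_{L+1}$ stands for the empty complex. These reactions replace reaction $j$, and all are bimolecular.

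Let $\beta_{jk}$ be the net rate of the reversible reaction forming $Z_k$, let $\tau_{j0}$ be the rate of $Z_g\to Z_g+T_1$, and let $\tau_{jl}$ be the rate of the reaction consuming $T_l$. Then $\dot z_k=\beta_{jk}-\beta_{j,k+1}$ (with $\beta_{j,g+1}=0$) and $\dot t_l=\tau_{j,l-1}-\tau_{jl}$. So a constant invertible linear map takes the vector field of $\cR'$ to the list of functions
\[
\beta_{jk},\qquad\tau_{jl}-\tau_{j0}\quad(l\ge1),\qquad\sum_j\tau_{j0}\gamma_j.
\]
These are independent linear forms in the reaction rates, so $\cR'$ has full rank. The first two groups are triangular in the new concentrations, and each function is affine, with nonzero slope, in its own variable $z_k$ or $t_l$. Setting them to zero determines the new concentrations as positive smooth functions of $x\gg0$, and gives $\tau_{j0}=\kappa_jx^{y_j}$. Here $\kappa_j$ is the rate constant of $Z_g\to Z_g+T_1$ times the equilibrium constants of the binding steps, and can take any positive value. The last group then becomes the vector field of $\cR$. Its Jacobian matrix is the Schur complement of the invertible triangular block, which proves the claim about degeneracy.
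\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M.~Banaji and E.~Feliu, {\em Positive equilibria in mass action networks: geometry and bounds}, arXiv:2409.06877.

\bibitem{BP} M.~Banaji and C.~Pantea, {\em Some results on injectivity and multistationarity in chemical reaction networks}, SIAM J. Appl. Dyn. Syst., 15 (2016), pp.~807--869; arXiv:1309.6771.

\bibitem{BS} F.~Bihan and F.~Sottile, {\em Gale duality for complete intersections}, Ann. Inst. Fourier, 58 (2008), pp.~877--891.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem{Borel} A.~Borel, {\em Injective endomorphisms of algebraic varieties}, Arch. Math., 20 (1969), pp.~531--537.

\bibitem{BH} A.~Borel and A.~Haefliger, {\em La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France, 89 (1961), pp.~461--513.

\bibitem{Boros} B.~Boros, {\em Existence of positive steady states for weakly reversible mass-action systems}, SIAM J. Math. Anal., 51 (2019), pp.~435--449.

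\bibitem{BCY} B.~Boros, G.~Craciun, and P.~Y.~Yu, {\em Weakly reversible mass-action systems with infinitely many positive steady states}, SIAM J. Appl. Math., 80 (2020), pp.~1936--1946.

\bibitem{Bredon} G.~E.~Bredon, {\em Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{Clarke} B.~L.~Clarke, {\em Stability of complex reaction networks}, Adv. Chem. Phys., 43 (1980), pp.~1--215.

\bibitem{CFMW} C.~Conradi, E.~Feliu, M.~Mincheva, and C.~Wiuf, {\em Identifying parameter regions for multistationarity}, PLoS Comput. Biol., 13 (2017), e1005751.

\bibitem{CF05} G.~Craciun and M.~Feinberg, {\em Multiple equilibria in complex chemical reaction networks: I. The injectivity property}, SIAM J. Appl. Math., 65 (2005), pp.~1526--1546.

\bibitem{CF06} G.~Craciun and M.~Feinberg, {\em Multiple equilibria in complex chemical reaction networks: extensions to entrapped species models}, IEE Proc. Syst. Biol., 153 (2006), pp.~179--186.

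\bibitem{CHW} G.~Craciun, J.~W.~Helton, and R.~J.~Williams, {\em Homotopy methods for counting reaction network equilibria}, Math. Biosci., 216 (2008), pp.~140--149.

\bibitem{CJPT} G.~Craciun, B.~Joshi, C.~Pantea, and I.~Tan, {\em Multistationarity in cyclic sequestration-transmutation networks}, arXiv:2110.13975.

\bibitem{CNP} G.~Craciun, F.~Nazarov, and C.~Pantea, {\em Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math., 73 (2013), pp.~305--329.

\bibitem{DPST} A.~Dickenstein, M.~P\'erez Mill\'an, A.~Shiu, and X.~Tang, {\em Multistationarity in structured reaction networks}, arXiv:1810.05574.

\bibitem{Feliu26} E.~Feliu, {\em Persistence of bounded trajectories in positively transverse reaction networks}, arXiv:2610.11679.

\bibitem{FHP} E.~Feliu, O.~Henriksson, and B.~Pascual-Escudero, {\em The generic geometry of steady state varieties}, arXiv:2412.17798.

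\bibitem{FKWY} E.~Feliu, N.~Kaihnsa, T.~de Wolff, and O.~Y\"ur\"uk, {\em Parameter region for multistationarity in $n$-site phosphorylation networks}, arXiv:2206.08908.

\bibitem{FSW} B.~F\'elix, A.~Shiu, and Z.~Woodstock, {\em Analyzing multistationarity in chemical reaction networks using the determinant optimization method}, arXiv:1508.07522.

\bibitem{GMS} M.~Gopalkrishnan, E.~Miller, and A.~Shiu, {\em A geometric approach to the global attractor conjecture}, SIAM J. Appl. Dyn. Syst., 13 (2014), pp.~758--797.

\bibitem{HW} W.~Hurewicz and H.~Wallman, {\em Dimension Theory}, Princeton University Press, 1941.

\bibitem{Joshi} B.~Joshi, {\em Complete characterization by multistationarity of fully open networks with one non-flow reaction}, arXiv:1207.6018.

\bibitem{atoms} B.~Joshi and A.~Shiu, {\em Atoms of multistationarity in chemical reaction networks}, J. Math. Chem., 51 (2013), pp.~153--178.

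\bibitem{JS} B.~Joshi and A.~Shiu, {\em Which small reaction networks are multistationary?}, SIAM J. Appl. Dyn. Syst., 16 (2017), pp.~802--833.

\bibitem{LTZ} K.~Lin, X.~Tang, and Z.~Zhang, {\em Multistationarity of reaction networks with one-dimensional stoichiometric subspaces}, CSIAM Trans. Appl. Math., 3 (2022).

\bibitem{signs} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu, and A.~Dickenstein, {\em Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry}, Found. Comput. Math., 16 (2016), pp.~69--97.

\bibitem{OAI} OpenAI, {\em Uniform permanence in weakly reversible mass-action systems}, preprint, October 2026, {\tt github.com/openai/math}.

\bibitem{Peng} S.~Peng, C.~Deng, Y.~Zou, and R.~Li, {\em Weakly reversible mass-action systems have no nontrivial absolute concentration robustness}, arXiv:2611.38052.

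\bibitem{SdW} A.~Shiu and T.~de Wolff, {\em Nondegenerate multistationarity in small reaction networks}, arXiv:1802.00306.

\end{thebibliography}

\end{document}
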